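\documentclass[reqno,10pt,a4paper]{amsart}
\usepackage[a4paper,margin=27mm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\loc}{\mathrm{loc}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\Tail}{Tail}
\DeclareMathOperator*{\esssup}{ess\,sup}

\title[A direct approach to H\"older continuity]{A direct approach to H\"older
continuity for a nonlocal $p$-parabolic equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

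\begin{document}

\begin{abstract}
We give a short proof of Tavakoli's H\"older estimate for
$u_t+(-\Delta_p)^su=f$, where $p\ge2$, $0<s<1$ and $f\in L^r_tL^q_x$. The
argument is a De Giorgi iteration for the difference $u(x,t)-u(y,t)$. It uses no
regularity result for the homogeneous equation, no comparison solution and no
viscosity theory. The only result quoted is the fractional Sobolev embedding.
\end{abstract}

\maketitle

\section{Introduction}

This paper concerns the H\"older continuity of weak solutions of
\begin{equation}\label{eq:main}
u_t+(-\Delta_p)^su=f(x,t),
\end{equation}
where $p\ge2$, $0<s<1$, the right hand side may be unbounded, and
\[
(-\Delta_p)^su(x)=2\,\mathrm{P.V.}\int_{\R^n}
\frac{|u(x)-u(y)|^{p-2}(u(x)-u(y))}{|x-y|^{n+sp}}\dd y .
\]
Tavakoli \cite[Theorem 1.2]{T} obtained an estimate with explicit exponents by
perturbing the theory for $f=0$. We prove his estimate directly from the weak
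formulation.

We write $Q_{R,\tau}(x_0,T_0)=B_R(x_0)\times(T_0-\tau,T_0]$, and $r'$ for the
conjugate exponent of $r$. Tails, function spaces and weak solutions are defined
in Section \ref{sec:prelim}.

\begin{theorem}\label{thm:main}
Let $\Omega\subset\R^n$ be open and bounded, $I=(t_0,t_1]$, $p\ge2$ and $0<s<1$.
Let $q,r\in[1,\infty]$ satisfy
\begin{equation}\label{eq:qr}
\frac1r+\frac{n}{spq}<1,
\end{equation}
and put
\[
\Theta=\min\Bigl\{1,\frac{sp}{p-1}\Bigr\},\qquad
m=1+\frac{p-2}{r'},\qquad
\alpha_*=\frac1m\Bigl(sp-\frac nq-\frac{sp}{r}\Bigr).
\]
Let $u$ be a local weak solution of \eqref{eq:main} in $\Omega\times I$ with
\begin{equation}\label{eq:standing}
u\in L^\infty_\loc(I;L^\infty_\loc(\Omega))\cap
L^\infty_\loc(I;L^{p-1}_{sp}(\R^n)),\qquad
f\in L^r_\loc(I;L^q_\loc(\Omega)).
\end{equation}
If $0<\alpha<\Theta$, $\alpha\le\alpha_*$ and $\beta=sp-(p-2)\alpha$, then
$u\in C^\alpha_{x,\loc}(\Omega\times I)\cap
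C^{\alpha/\beta}_{t,\loc}(\Omega\times I)$. Moreover, whenever
$Q:=Q_{R,2R^{sp}}(x_0,T_0)\Subset\Omega\times I$,
\begin{equation}\label{eq:estimate}
|u(x,t)-u(y,t')|\le C\Bigl[\M\Bigl(\frac{|x-y|}{R}\Bigr)^{\alpha}
+\M^{p-1}\Bigl(\frac{|t-t'|}{R^{sp}}\Bigr)^{\alpha/\beta}\Bigr]
\end{equation}
for all $(x,t),(y,t')\in Q_{R/2,(R/2)^{sp}}(x_0,T_0)$. Here
$C=C(n,s,p,q,r,\alpha)$ and
\[
\M=1+\|u\|_{L^\infty(Q)}
+\esssup_{T_0-2R^{sp}<t\le T_0}\Tail_{p-1,sp}(u(\cdot,t);x_0,R)
+\bigl(R^{sp-\frac nq-\frac{sp}r}\|f\|_{L^{q,r}(Q)}\bigr)^{1/m}.
\]
\end{theorem}

For finite $q$ and $r$ we have
$\alpha_*=\frac{r(spq-n)-spq}{q(r(p-1)-(p-2))}$, which is the form used in
\cite{T}.

The proof rests on an elementary observation. Suppose that the increments of $u$
over distances at most $1$ are at most $1$. If $|e|\le\frac12$, then two
consecutive increments with step $e$ add up to at most $1$, so one of them is at
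most $\frac12$. Hence, near any point where such an increment exceeds $\frac12$,
there is a set of definite measure where it does not. The nonlocal operator
interacts with this set, and this produces a damping term in the energy
inequality for the truncations of $u(x,t)-u(y,t)$ above the level $\frac12$. The
damping absorbs all errors due to localization and to the tail, and a De Giorgi
iteration removes $f$. Thus, when the distance is nearly halved, so is the
increment. Repeating this at all scales gives the theorem.

\subsection{Known results}
For bounded solutions with $f=0$, Brasco, Lindgren and Str\"omqvist \cite{BLS}
reached every spatial exponent below $\Theta$. They used a Moser-type iteration
on finite differences, following the elliptic paper \cite{BLSc}. Bounded right
hand sides were treated in \cite{GKS}. H\"older continuity with a small exponent,
for measurable kernels, is proved in \cite{APT,Liao}. The exponent $\alpha_*$ is
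the nonlocal counterpart of the one found by Teixeira and Urbano \cite{TU} for
the parabolic $p$-Laplace equation.

More recently, Biswas and Topp \cite{BT} applied the Ishii--Lions method
\cite{IL,BCI} to the fractional $p$-Laplacian; see also \cite{X}. With this
method, Jesus, Sobral and Urbano \cite{JSU} and Prasad \cite{P} proved spatial
Lipschitz estimates for the homogeneous parabolic equation in certain ranges of
$s$ and $p$. For gradient estimates see \cite{GJS}.

\subsubsection{Comparison with previous proofs}
\emph{The statement.} We refer to the January 2023 version of \cite{T}. Its
hypotheses imply \eqref{eq:qr}, and it takes $\alpha<\min\{\Theta,\alpha_*\}$.
So Theorem \ref{thm:main} contains \cite[Theorem 1.2]{T}, with the same quantity
$\M$. Local boundedness of $u$ is a hypothesis in both statements. The separate
boundedness result \cite[Theorem 1.1]{T} is neither used nor reproved here.

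\emph{The method.} The proof in \cite{T} needs a version of \cite{BLS} with
tails, the solvability of a Dirichlet problem, a Moser iteration in three cases,
a preliminary Campanato estimate and a compactness argument. Only then does the
iteration over scales begin. One could try to shorten this by using \cite{JSU,P}
for the homogeneous equation. Those proofs, however, start from the continuity
results mentioned above, pass to pointwise inequalities at touching points, and
bootstrap the exponent. An unbounded $f$ would still require a perturbation
argument. We need none of these steps apart from the iteration over scales, and
we treat $sp<n$, $sp=n$ and $sp>n$ together. On the other hand, we do not obtain
Lipschitz estimates.

\emph{Borrowed ideas.} The penalized difference $u(x)-u(y)-\Phi$ and the
splitting of the operator according to the length of the jump come from the
Ishii--Lions method; the closest works are \cite{BT,JSU,P}. Moving the two points
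either independently or in parallel is the idea of coupling, see \cite{PP}.
Doubling the variables in an integral formulation goes back to Kru\v{z}kov
\cite{K}, and the level set iteration to De Giorgi \cite{DG}. Comparing
increments with steps $e$ and $2e$ is the device behind Marchaud's inequality.
The intrinsic cylinders are those of \cite{TU,T}, and deducing time regularity
from a barrier is standard, see for instance \cite{JSU}. What we add is the
energy inequality in doubled variables, Lemma \ref{lem:energy}, and the iteration
that makes it work for unbounded $f$.

\subsection{Plan of the paper}
Section \ref{sec:prelim} contains notation and elementary inequalities. In
Section \ref{sec:unit} we prove two estimates at unit scale, one in space and one
in time. In Section \ref{sec:holder} we apply them at every scale to prove
Theorem \ref{thm:main}. Appendix \ref{sec:app} justifies our test functions.

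\section{Preliminaries}\label{sec:prelim}

\subsection{Notation}
Balls and cylinders written without a center are centered at the origin. We put
\[
J_p(a)=|a|^{p-2}a,\qquad \delta_zv(x)=v(x+z)-v(x),\qquad
\dd\mu(z)=|z|^{-n-sp}\dd z .
\]
For a set $A=-A\subset\R^n$, let
\[
\E_A(u,v)=\int_A\int_{\R^n}J_p(\delta_zu)\,\delta_zv\dd x\dd\mu(z),
\qquad \E=\E_{\R^n}.
\]
The norm of $W^{s,p}(\R^n)$ is given by
$\|v\|_{W^{s,p}}^p=\|v\|_{L^p}^p+\E(v,v)$, and similarly in other dimensions.
Since $\mu$ is finite away from the origin,
\begin{equation}\label{eq:short}
\|v\|_{W^{s,p}}^p\le\E_{B_\eps}(v,v)+C(n,s,p,\eps)\|v\|_{L^p}^p .
\end{equation}
If $A$ stays away from the origin, the substitution $(x,z)\mapsto(x+z,-z)$ gives
\begin{equation}\label{eq:sym}
\E_A(u,v)=-2\int_{\R^n}v(x)\int_AJ_p(\delta_zu(x))\dd\mu(z)\dd x .
\end{equation}
The space $L^{p-1}_{sp}(\R^n)$ consists of the functions $v$ with
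$\int|v|^{p-1}(1+|x|^{n+sp})^{-1}\dd x<\infty$, and
\[
\Tail_{p-1,sp}(v;x_0,R)=\Bigl(R^{sp}\int_{\R^n\setminus B_R(x_0)}
\frac{|v(x)|^{p-1}}{|x-x_0|^{n+sp}}\dd x\Bigr)^{\frac1{p-1}}.
\]
Finally, $L^{q,r}(B\times J)=L^r(J;L^q(B))$. Inequalities between measurable
functions are meant almost everywhere.

\subsection{Pointwise inequalities}
Write $J_p(a)-J_p(b)=(p-1)\int_b^a|\tau|^{p-2}\dd\tau$. Among intervals of a
given length, the integral is smallest for the one centered at $0$. Hence, with
$c_p=2^{2-p}$,
\begin{equation}\label{eq:J}
c_p|a-b|^{p-1}\le(J_p(a)-J_p(b))\sgn(a-b)
\le(p-1)\max\{|a|,|b|\}^{p-2}|a-b| .
\end{equation}
In particular, if $a-b=a'-b'$, then
\begin{equation}\label{eq:mono}
(J_p(a)-J_p(b))(a'_+-b'_+)\ge c_p|a'-b'|^{p-1}|a'_+-b'_+|
\ge c_p|a'_+-b'_+|^p .
\end{equation}

\subsection{Functional inequalities}
We quote the following form of the Sobolev--Morrey embedding
\cite[Theorems 6.5, 6.9 and 8.2]{DPV}: if $0<\bar s<1$, $1\le\ell\le\infty$ and
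$\bar sp>d(1-1/\ell)$, then $W^{\bar s,p}(\R^d)$ embeds continuously in
$L^{p\ell}(\R^d)$. It implies a familiar interpolation inequality.

\begin{lemma}\label{lem:GN}
Let $1\le\ell\le\infty$ and $\frac d{sp}(1-\frac1\ell)<\theta<1$. Then, for
$v\in W^{s,p}(\R^d)$,
\[
\|v\|_{L^{p\ell}}\le C(d,s,p,\ell,\theta)\,
\|v\|_{W^{s,p}}^{\theta}\|v\|_{L^p}^{1-\theta}.
\]
\end{lemma}

\begin{proof}
Use the embedding with $\bar s=\theta s$ and split the seminorm at
$|z|=\rho\le1$. This gives
\[
\|v\|_{L^{p\ell}}^p\le C\|v\|_{W^{\theta s,p}}^p
\le C\rho^{(1-\theta)sp}\|v\|_{W^{s,p}}^p+C\rho^{-\theta sp}\|v\|_{L^p}^p .
\]
For $v\ne0$, take $\rho^s=\|v\|_{L^p}/\|v\|_{W^{s,p}}$.
\end{proof}

For a function $V$ on $\R^n\times\R^n$ we set
\[
D(V)=\int\|V(\cdot,y)\|_{W^{s,p}(\R^n)}^p\dd y
+\int\|V(x,\cdot)\|_{W^{s,p}(\R^n)}^p\dd x .
\]
Splitting an increment of $V$ into one in $x$ and one in $y$, and using
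$\int_{\R^n}|(z,z')|^{-2n-sp}\dd z'=C|z|^{-n-sp}$, we get
\begin{equation}\label{eq:slice}
\|V\|_{W^{s,p}(\R^{2n})}^p\le C(n,s,p)\,D(V).
\end{equation}

The next lemma says that a smooth barrier costs little on short jumps. The
cancellation in its proof is well known; compare \cite[Lemma 3.6]{KKL}.

\begin{lemma}\label{lem:barrier}
Let $v\in W^{s,p}(\R^n)$ have compact support, and let $U$ be an open set
containing $B_\eps(x)$ for every $x\in\supp v$. Suppose that $v=(u-\Phi)_+$ in
$U$, where $u\in W^{s,p}(U)$, $\Phi\in C^2(\R^n)$ and
$|\nabla\Phi|,|D^2\Phi|\le H$ in $U$. Then
\[
\E_{B_\eps}(u,v)\ge c_p\,\E_{B_\eps}(v,v)
-C(n,s,p)H^{p-1}\eps^{p-sp}\int v\dd x .
\]
\end{lemma}

\begin{proof}
Only pairs $x,x+z$ in $U$ contribute, so \eqref{eq:mono} gives
$\E_{B_\eps}(u,v)-\E_{B_\eps}(\Phi,v)\ge c_p\E_{B_\eps}(v,v)$. For $x\in\supp v$
and $|z|<\eps$, \eqref{eq:J} yields
\[
|J_p(\delta_z\Phi)+J_p(\delta_{-z}\Phi)|
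\le(p-1)(H|z|)^{p-2}|\delta_z\Phi+\delta_{-z}\Phi|\le(p-1)H^{p-1}|z|^p .
\]
Apply \eqref{eq:sym} on $B_\eps\setminus B_\rho$, pair $z$ with $-z$, and let
$\rho\to0$. We obtain
$|\E_{B_\eps}(\Phi,v)|\le CH^{p-1}\eps^{p-sp}\int v\dd x$.
\end{proof}

\subsection{Weak solutions}
\begin{definition}\label{def:weak}
A function $u$ is a \emph{local weak solution} of \eqref{eq:main} in
$\Omega\times I$ if
\[
u\in L^p(J;W^{s,p}_\loc(\Omega))\cap L^{p-1}(J;L^{p-1}_{sp}(\R^n))
\cap C(J;L^2_\loc(\Omega))
\]
for every compact interval $J\subset I$, and
\[
-\iint u\,\partial_t\varphi\dd x\dd t+\int\E(u,\varphi)\dd t
=\iint f\varphi\dd x\dd t
\qquad\text{for all }\varphi\in C_c^\infty(\Omega\times(t_0,t_1)).
\]
\end{definition}

The definition in \cite{BLS,T} requires this identity for a larger class of test
functions, so the solutions considered there are included. From now on, a
\emph{solution in a cylinder} is a local weak solution satisfying
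\eqref{eq:standing} in some $\Omega\times I$ that compactly contains the
cylinder.

If $u$ is a solution and $a,\rho>0$, then
\begin{equation}\label{eq:scale}
\tilde u(x,t)=a^{-1}u(\bar x+\rho x,\ \bar t+a^{2-p}\rho^{sp}t)
\end{equation}
is a solution with right hand side
$\tilde f=a^{1-p}\rho^{sp}f(\bar x+\rho x,\bar t+a^{2-p}\rho^{sp}t)$. On
corresponding cylinders,
\begin{equation}\label{eq:scalef}
\|\tilde f\|_{L^{q,r}}=a^{-m}\rho^{m\alpha_*}\|f\|_{L^{q,r}} .
\end{equation}

We will use the following chain rule. Its proof is a routine mollification, given
in Appendix \ref{sec:app}.

\begin{lemma}\label{lem:chain}
Let $u$ be a solution in $B\times J$, where $B$ is a ball and $J$ a compact
interval. Let $\sigma\in\{0,1\}$, $0\le\zeta\in C_c^\infty(B\times B)$ and
$\Phi\in C^\infty(\R^{2n+1})$. Put
\begin{gather*}
W(x,y,t)=u(x,t)-\sigma u(y,t)-\Phi(x,y,t),\qquad V=\zeta W_+,\\
\varphi(x,t)=\int\bigl(V(x,y,t)-\sigma V(y,x,t)\bigr)\dd y .
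\end{gather*}
Then $F(t)=\frac12\iint\zeta W_+^2\dd x\dd y$ is absolutely continuous on $J$,
and for almost every $t$,
\[
F'(t)+\E(u,\varphi)=\int f\varphi\dd x-\iint V\,\partial_t\Phi\dd x\dd y .
\]
\end{lemma}

\section{Basic estimates at unit scale}\label{sec:unit}

Let $\alpha$ be as in Theorem \ref{thm:main}. Since $\alpha<\Theta$, we can fix
\[
\kappa=sp-(p-1)\alpha>0,\qquad 2^{-1/\alpha}<\lambda<\tfrac12,\qquad
\omega=\tfrac13\bigl(\lambda^\alpha-\tfrac12\bigr)>0 .
\]
Let $\Lambda>0$ be given. In this section, constants may depend on
$n,s,p,q,r,\alpha$ and $\Lambda$. We consider solutions in $Q_{3K,K}$, with
$K\ge1$, such that for $(x,t)\in Q_{3K,K}$,
\begin{equation}\label{eq:H}
\begin{aligned}
|\delta_zu(x,t)|&\le1&&\text{for }|z|\le1,\\
\int_{|z|\ge N}|\delta_zu(x,t)|^{p-1}\dd\mu(z)&\le\Lambda N^{-\kappa}
&&\text{for }1\le N\le K .
\end{aligned}
\end{equation}
Note that $-u$ is then a solution of the same kind, with right hand side $-f$.

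Fix $\chi\in C^\infty(\R^n)$ with $0\le\chi\le1$, $\chi=0$ in $B_\lambda$ and
$\chi=1$ outside $B_{1/2}$. For $-K\le t\le0$, put
\[
\psi(x,t)=\frac{|x|^2}{K^2}-\frac tK\ge0,\qquad
W(x,y,t)=u(x,t)-u(y,t)-\chi(x-y)-\psi(x,t).
\]
For $k\ge\frac12+\omega$, we define
\[
V_k=(W-k)_+\mathbf 1_G,\qquad G=\{(x,y):|x|<2K,\ |x-y|<1\}.
\]
By \eqref{eq:H} we have $W\le1-\chi-\psi$ on $G$. Therefore $0\le V_k\le1$, and
$V_k$ vanishes for $t\le-K/2$ and outside
\[
G_0=\{(x,y):|x|\le K,\ |x-y|\le\tfrac12\}.
\]
In particular $V_k=\zeta(W-k)_+$ for any $\zeta\in C_c^\infty(G)$ with $\zeta=1$
on $G_0$. Thus the following quantities are finite:
\[
P_k(t)=\iint V_k^p\dd x\dd y,\qquad
Y_k=\sup_{-K<t\le0}P_k(t)+\int_{-K}^0D(V_k)\dd t .
\]

\begin{lemma}[Energy inequality]\label{lem:energy}
There are constants $K\ge2/\omega$ and $C$ such that every solution satisfying
\eqref{eq:H} also satisfies
\begin{equation}\label{eq:energy}
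Y_k\le C\int_{-K}^0\iint\bigl(|f(x,t)|+|f(y,t)|\bigr)V_k\dd x\dd y\dd t
\qquad\text{for all }k\ge\tfrac12+\omega .
\end{equation}
\end{lemma}

\begin{proof}
We will choose an integer $N\ge3$, then $\eps\in(0,\frac12)$, and then $K\ge4N$.
Write $V=V_k$ and omit the variable $t$. Lemma \ref{lem:chain} with $\sigma=1$
gives
\begin{equation}\label{eq:test}
\frac12\frac{\mathrm d}{\mathrm dt}\iint V^2+\E(u,\varphi)
=\iint\bigl(f(x)-f(y)\bigr)V+\frac1K\iint V,
\end{equation}
where $\varphi=\int V(\cdot,y)\dd y-\int V(x,\cdot)\dd x$. We split
$\E(u,\varphi)$ according to the length of the jump $z$.

\smallskip
\textbf{Step 1: Short jumps.} By linearity in the second argument,
\[
\E_{B_\eps}(u,\varphi)=\int\E_{B_\eps}(u,V(\cdot,y))\dd y
+\int\E_{B_\eps}(-u,V(x,\cdot))\dd x .
\]
On the corresponding slices of $G$, the function $V(\cdot,y)$ has the form
$(u-\Phi)_+$ and $V(x,\cdot)$ has the form $(-u-\Phi)_+$. In both cases the first
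and second derivatives of $\Phi$ are bounded independently of $K$. As $V$ is
supported in $G_0$ and $\eps<\frac12$, Lemma \ref{lem:barrier} applies to each
slice. With
\[
D_\eps(V)=\int\E_{B_\eps}(V(\cdot,y),V(\cdot,y))\dd y
+\int\E_{B_\eps}(V(x,\cdot),V(x,\cdot))\dd x,
\]
we obtain
\begin{equation}\label{eq:s1}
\E_{B_\eps}(u,\varphi)\ge c_pD_\eps(V)-C_1\eps^{p-sp}\iint V,
\end{equation}
where $C_1$ does not depend on $N$, $\eps$ or $K$.

\smallskip
\textbf{Step 2: Long jumps.} Since $\int|\varphi|\le2\iint V$, \eqref{eq:sym}
and \eqref{eq:H} give
\begin{equation}\label{eq:s2}
|\E_{\R^n\setminus B_N}(u,\varphi)|\le4\Lambda N^{-\kappa}\iint V .
\end{equation}

\smallskip
\textbf{Step 3: Intermediate jumps.} Here we move the two points in parallel. Let
$A=B_N\setminus B_\eps$ and $\Delta_zV(x,y)=V(x+z,y+z)-V(x,y)$. Translating the
integration variable in the definition of $\varphi$, we get
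$\delta_z\varphi=\int\Delta_zV(\cdot,y)\dd y-\int\Delta_zV(x,\cdot)\dd x$. Hence
\[
\E_A(u,\varphi)=\int_A\iint\bigl[J_p(\delta_zu(x))-J_p(\delta_zu(y))\bigr]
\Delta_zV\dd x\dd y\dd\mu(z).
\]
If $\Delta_zV\ne0$, then one of the points $(x,y)$ and $(x+z,y+z)$ lies in $G_0$,
so both lie in $G$. In that case $|\delta_zu(x)|\le N$, by $N$ applications of
\eqref{eq:H}, and $|\delta_z\psi(x)|\le4N/K\le1$. By \eqref{eq:J}, replacing
$J_p(\delta_zu(x))$ by $J_p(\delta_zu(x)-\delta_z\psi(x))$ changes the integrand
by at most $C(p,N)K^{-1}|\Delta_zV|$. Moreover, $\chi(x-y)$ is invariant under
parallel translation, so
\[
\delta_zu(x)-\delta_z\psi(x)-\delta_zu(y)=\Delta_zW .
\]
Using \eqref{eq:mono} and $\iint|\Delta_zV|\le2\iint V$, we arrive at
\begin{equation}\label{eq:s3}
\E_A(u,\varphi)\ge c_p\iint\int_A|\Delta_zW|^{p-1}|\Delta_zV|\dd\mu(z)\dd x\dd y
-\frac{C_2}{K}\iint V,
\end{equation}
where $C_2$ depends on $N$ and $\eps$, but not on $K$.

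\smallskip
\textbf{Step 4: The damping term.} Let $V(x,y)>0$, so that $e=x-y$ satisfies
$|e|\le\frac12$. Put $w(z)=u(x+z)-u(y+z)$. For $1<|z|<2$, the first condition in
\eqref{eq:H} gives
\begin{equation}\label{eq:telescope}
w(z)+w(z+e)=u(y+z+2e)-u(y+z)\le1 .
\end{equation}
Thus $z$ or $z+e$ belongs to
\[
Z=\{z:\tfrac12<|z|<3,\ w(z)\le\tfrac12\}\subset A .
\]
It follows that $|Z|\ge\frac12|B_2\setminus B_1|$, and so
$\mu(Z)\ge c(n,s,p)>0$. For $z\in Z$ we have $W(x+z,y+z)\le\frac12$, whereas
$W(x,y)>\frac12+\omega$. Hence $|\Delta_zW|\ge\omega$ and $|\Delta_zV|=V(x,y)$.
Inserting this in \eqref{eq:s3}, we find
\begin{equation}\label{eq:s4}
\E_A(u,\varphi)\ge\Bigl(c_0-\frac{C_2}K\Bigr)\iint V,\qquad
c_0=c_p\,\omega^{p-1}c(n,s,p).
\end{equation}
The constant $c_0$ does not depend on $N$, $\eps$ or $K$.

\smallskip
\textbf{Step 5: Conclusion.} Choose $N$, then $\eps$, and then
$K\ge\max\{4N,2/\omega\}$, so that each of $4\Lambda N^{-\kappa}$,
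$C_1\eps^{p-sp}$ and $(C_2+1)/K$ is at most $c_0/4$. Then \eqref{eq:test},
\eqref{eq:s1}, \eqref{eq:s2} and \eqref{eq:s4} give
\[
\frac12\frac{\mathrm d}{\mathrm dt}\iint V^2+c_pD_\eps(V)+\frac{c_0}4\iint V
\le\iint\bigl(|f(x)|+|f(y)|\bigr)V .
\]
Integrate from $t=-K$, where $V=0$. Since $V^p\le V^2\le V$, the inequality
\eqref{eq:energy} follows from \eqref{eq:short}.
\end{proof}

From now on, $K$ is the constant of Lemma \ref{lem:energy}.

\begin{proposition}[Improvement in space]\label{prop:space}
There is $\eta>0$ with the following property. If $u$ is a solution satisfying
\eqref{eq:H} and $\|f\|_{L^{q,r}(Q_{3K,K})}\le\eta$, then
\[
|\delta_zu(x,t)|\le\lambda^\alpha\qquad
\text{for }(x,t)\in Q_{1,1},\ |z|\le\lambda .
\]
\end{proposition}

\begin{proof}
We may assume $\eta\le1$. The energies $Y_k$ are nonincreasing in $k$, and
$Y_{1/2+\omega}\le C\eta$ by \eqref{eq:energy}. Let $k\ge\frac12+\omega$ and
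$h>0$. On the set where $V_{k+h}>0$ we have $V_k>h$. We combine this with Lemma
\ref{lem:GN} twice.

First, by \eqref{eq:qr} we can fix $\theta$ with
$\frac n{spq}<\theta<\frac1{r'}$. Put $\nu=\frac1{r'}-\theta$. We use
$V_{k+h}\le h^{1-p}V_k^p$, Lemma \ref{lem:GN} with $d=n$ and $\ell=q'$, and
H\"older's inequality in $y$. For almost every $t$, this gives
\begin{align*}
\iint|f(x,t)|V_{k+h}\dd x\dd y
&\le h^{1-p}\|f(\cdot,t)\|_{L^q(B_{3K})}
\int\|V_k(\cdot,y,t)\|_{L^{pq'}}^p\dd y\\
&\le Ch^{1-p}\|f(\cdot,t)\|_{L^q(B_{3K})}\,D(V_k)^\theta P_k^{1-\theta}.
\end{align*}
The same bound holds with $f(y,t)$ in place of $f(x,t)$. Write
$P_k^{1-\theta}=P_k^{\nu}P_k^{1/r}$, bound the last factor by $Y_k^{1/r}$, and
apply H\"older's inequality in $t$ with exponents $r$, $1/\theta$ and $1/\nu$.
By \eqref{eq:energy},
\begin{equation}\label{eq:it1}
Y_{k+h}\le Ch^{1-p}\,Y_k^{1-\nu}\Bigl(\int_{-K}^0P_k\dd t\Bigr)^{\nu}.
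\end{equation}

Second, let $\ell=1+\frac{sp}{4n}$. Lemma \ref{lem:GN} applies with $d=2n$ and
with $1/\ell$ in place of $\theta$. Together with \eqref{eq:slice}, it gives
$\iint V_k^{p\ell}\le CD(V_k)P_k^{\ell-1}$. Since
$V_{k+h}^p\le h^{-p(\ell-1)}V_k^{p\ell}$, we get
\begin{equation}\label{eq:it2}
\int_{-K}^0P_{k+h}\dd t\le Ch^{-p(\ell-1)}Y_k^{\ell}.
\end{equation}

Using \eqref{eq:it1} with $k+h$ in place of $k$, and then \eqref{eq:it2}, we
obtain
\[
Y_{k+2h}\le Ch^{1-p-p\gamma}\,Y_k^{1+\gamma},\qquad\gamma=\nu(\ell-1)>0 .
\]
For the levels $k_j=\frac12+2\omega-2^{-j}\omega$, this reads
$Y_{k_{j+1}}\le Cb^jY_{k_j}^{1+\gamma}$ with $b=2^{p-1+p\gamma}$. If $\eta$ is
small, then $CY_{k_0}^\gamma\le b^{-1/\gamma}$, and induction gives
$Y_{k_j}\le b^{-j/\gamma}Y_{k_0}\to0$. Hence $W\le\frac12+2\omega$ in
$G\times(-K,0]$.

For $(x,t)\in Q_{1,1}$ and $|x-y|\le\lambda$, we have $\chi(x-y)=0$ and
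$\psi(x,t)\le2/K\le\omega$. Therefore
$u(x,t)-u(y,t)\le\frac12+3\omega=\lambda^\alpha$. The same argument applies to
$-u$.
\end{proof}

\begin{proposition}[Oscillation in time]\label{prop:time}
There is $\eta\in(0,1)$ with the following property. If $u$ is a solution
satisfying \eqref{eq:H}, $u$ is continuous in $Q_{2,1}$, and
$\|f\|_{L^{q,r}(Q_{3K,K})}\le\eta$, then
\[
|u(0,0)-u(0,\tau)|\le3\qquad\text{for }-\eta\le\tau\le0 .
\]
\end{proposition}

\begin{proof}
Suppose that the conclusion fails for some $\tau$. After subtracting a constant
and possibly changing the sign, $u(0,\tau)=0$ and $u(0,0)>3$. Let $\tau_*$ be the
first time after $\tau$ with $u(0,\tau_*)=3$. By \eqref{eq:H},
$|u(x,t)-u(0,t)|$ is at most $1$ for $x\in B_1$ and at most $2$ for $x\in B_2$.
In particular $u\le5$ in $B_2\times[\tau,\tau_*]$. On this time interval, the
function
\[
v(x,t)=\bigl(u(x,t)-1-4|x|^2\bigr)_+\mathbf 1_{B_2}(x)
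\]
is therefore at most $4$ and vanishes for $|x|\ge1$. Also $v(\cdot,\tau)=0$ and
$v(\cdot,\tau_*)\ge\frac34$ in $B_{1/4}$.

Lemma \ref{lem:barrier} with $\eps=1$, together with \eqref{eq:sym} and
\eqref{eq:H} for the jumps $|z|\ge1$, gives $\E(u,v)\ge-C$. Apply Lemma
\ref{lem:chain} with $\sigma=0$ and $\zeta=\zeta_1(x)\zeta_2(y)$, where
$0\le\zeta_i\in C_c^\infty(B_2)$, $\zeta_1=1$ in $B_1$ and $\int\zeta_2=1$. Then
$\varphi=v$, and
\[
\frac9{32}|B_{1/4}|\le\frac12\int v(x,\tau_*)^2\dd x
=\int_\tau^{\tau_*}\Bigl(\int fv\dd x-\E(u,v)\Bigr)\dd t
\le4\|f\|_{L^1(Q_{1,1})}+C|\tau|\le C\eta .
\]
This is impossible if $\eta$ is small.
\end{proof}

\section{H\"older regularity for the inhomogeneous equation}\label{sec:holder}

\begin{proof}[Proof of Theorem \ref{thm:main}]
\textbf{Step 1: Choice of constants.} The scaling \eqref{eq:scale} with $a=1$ and
$\rho=R$ preserves $\M$. So we may assume that $R=1$ and $(x_0,T_0)=(0,0)$. Then
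$|u|\le\M$ in $Q_{1,2}$ and $\|f\|_{L^{q,r}(Q_{1,2})}\le\M^m$. If
$|x|<\frac34$ and $|z|\ge\frac14$, then $|x+z|\le4|z|$. The bounds for $u$ and
its tail therefore give
\begin{equation}\label{eq:tail}
\int_{|z|\ge1/4}|\delta_zu(x,t)|^{p-1}\dd\mu(z)\le C_*\M^{p-1}
\qquad\text{in }Q_{3/4,2},
\end{equation}
with $C_*=C_*(n,s,p)$. We apply Section \ref{sec:unit} with
\[
\Lambda=C_*+2^{p-1}\int_{|z|\ge1}|z|^{\alpha(p-1)}\dd\mu(z),
\]
which is finite because $\kappa>0$. This determines $K$, and a number $\eta$ for
which both Propositions \ref{prop:space} and \ref{prop:time} hold. Let
$A=3K/(1-\lambda^\alpha)$, and choose $\rho_0>0$ so that
$A\max\{\rho_0,\rho_0^\beta\}=\frac18$. Set
\[
L=\bigl(2\rho_0^{-\alpha}+\eta^{-1/m}\bigr)\M,\qquad
\rho_j=\lambda^j\rho_0,\qquad
\tau_j=L^{2-p}\rho_j^\beta,\qquad
S_j=Q_{\frac58+A\rho_j,\ \frac32+A\rho_j^\beta}.
\]
The cylinders $S_j$ decrease, and $Q_{5/8,3/2}\subset S_j\subset Q_{3/4,2}$.
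Since $\alpha<1$, $\alpha<\alpha+\kappa=\beta$ and $L\ge1$, we have
$A(\rho_j-\rho_{j+1})\ge3K\rho_j$ and
$A(\rho_j^\beta-\rho_{j+1}^\beta)\ge K\tau_j$. Hence
\begin{equation}\label{eq:nested}
Q_{3K\rho_j,K\tau_j}(\bar x,\bar t)\subset S_j
\qquad\text{for all }(\bar x,\bar t)\in S_{j+1}.
\end{equation}

\smallskip
\textbf{Step 2: Regularity in space.} We prove by induction that
\begin{equation}\label{eq:ind}
|\delta_zu(x,t)|\le L\rho_j^\alpha\qquad
\text{for }(x,t)\in S_j,\ |z|\le\rho_j .
\end{equation}
For $j=0$ this holds because $2\M\le L\rho_0^\alpha$. Suppose that it holds for
the indices $0,\dots,j$. Since $\lambda^{-\alpha}<2$, these bounds and
$2\M\le L\rho_0^\alpha$ imply
\begin{equation}\label{eq:growth}
|\delta_zu(x,t)|\le2L|z|^\alpha\qquad
\text{for }(x,t)\in S_j,\ \rho_j\le|z|\le\tfrac14 .
\end{equation}
For $1\le N\le K$ we have $N\rho_j\le\frac14$. So \eqref{eq:tail},
\eqref{eq:growth} and $\M\le L$ give
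\begin{equation}\label{eq:tailj}
\int_{|z|\ge N\rho_j}|\delta_zu(x,t)|^{p-1}\dd\mu(z)
\le\Lambda L^{p-1}(N\rho_j)^{-\kappa}\qquad\text{in }S_j .
\end{equation}
For $(\bar x,\bar t)\in S_{j+1}$, consider
\begin{equation}\label{eq:uj}
u_j(x,t)=\frac{u(\bar x+\rho_jx,\ \bar t+\tau_jt)}{L\rho_j^\alpha}.
\end{equation}
This is \eqref{eq:scale} with $a=L\rho_j^\alpha$ and $\rho=\rho_j$. By
\eqref{eq:nested}, \eqref{eq:ind} and \eqref{eq:tailj}, $u_j$ is a solution in
$Q_{3K,K}$ that satisfies \eqref{eq:H}. By \eqref{eq:scalef} and
$\alpha\le\alpha_*$, its right hand side $f_j$ satisfies
\[
\|f_j\|_{L^{q,r}(Q_{3K,K})}\le L^{-m}\rho_j^{m(\alpha_*-\alpha)}\M^m\le\eta .
\]
Proposition \ref{prop:space} now gives $|\delta_zu|\le L\rho_{j+1}^\alpha$ in
$Q_{\rho_j,\tau_j}(\bar x,\bar t)$ for $|z|\le\rho_{j+1}$. Countably many such
cylinders cover $S_{j+1}$, so the induction is complete.

Thus \eqref{eq:growth} holds for every $j$. Using the bound $|u|\le\M$ for
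distances larger than $\frac14$, we conclude that
\begin{equation}\label{eq:space}
|u(x,t)-u(y,t)|\le2L|x-y|^\alpha\qquad
\text{for }x,y\in B_{5/8},\ -\tfrac32<t\le0 .
\end{equation}
Because $t\mapsto u(\cdot,t)$ is continuous in $L^2(B_{5/8})$, every time slice
has a representative satisfying \eqref{eq:space}. These slices are equicontinuous
and depend continuously on $t$ in $L^2$, hence also in the uniform norm. We may
therefore take $u$ to be continuous in $Q_{5/8,3/2}$.

\smallskip
\textbf{Step 3: Regularity in time.} Let $\bar x\in B_{1/2}$ and
$-1<t<\bar t\le0$. Let $j\ge0$ be the smallest index with
$\bar t-t>\eta\tau_{j+1}$. We claim that
\[
|u(\bar x,\bar t)-u(\bar x,t)|\le3L\rho_j^\alpha .
\]
If $j=0$, this follows from $2\M\le L\rho_0^\alpha$. If $j\ge1$, then
$\bar t-t\le\eta\tau_j$. The function $u_j$ in \eqref{eq:uj} is continuous in
$Q_{2,1}$, so the claim follows from Step 2 and Proposition \ref{prop:time}.
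Finally,
$\rho_j^\beta=\lambda^{-\beta}L^{p-2}\tau_{j+1}\le CL^{p-2}(\bar t-t)$. Since
$\alpha<\beta$ and $L\ge1$,
\[
|u(\bar x,\bar t)-u(\bar x,t)|
\le CL^{1+(p-2)\alpha/\beta}(\bar t-t)^{\alpha/\beta}
\le CL^{p-1}(\bar t-t)^{\alpha/\beta}.
\]
As $L=C(n,s,p,q,r,\alpha)\M$, this and \eqref{eq:space} prove
\eqref{eq:estimate}. The local H\"older continuity in $\Omega\times I$ follows by
covering compact sets with finitely many cylinders.
\end{proof}

\appendix
\section{Justification of the test functions}\label{sec:app}

\begin{proof}[Proof of Lemma \ref{lem:chain}]
Choose a ball $B'\Subset B$ with $\supp\zeta\subset B'\times B'$, and let $\xi$
be a smooth function with compact support in the interior of $J$. Denote by
$g*\varrho_\eps$ the convolution in $(x,t)$ with an even mollifier. Define
$V_\eps$, $\varphi_\eps$ and $F_\eps$ as in the statement, with
$u_\eps=u*\varrho_\eps$ in place of $u$. For small $\eps$, the ordinary chain
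rule gives
\[
F_\eps'=\int\partial_tu_\eps\,\varphi_\eps\dd x
-\iint V_\eps\,\partial_t\Phi\dd x\dd y\qquad\text{on }\supp\xi .
\]
The function $g_\eps=(\xi\varphi_\eps)*\varrho_\eps$ is admissible in Definition
\ref{def:weak}, and
$\iint\partial_tu_\eps\,\xi\varphi_\eps=-\iint u\,\partial_tg_\eps$. Hence
\begin{equation}\label{eq:moll}
-\int F_\eps\,\xi'\dd t+\int\E(u,g_\eps)\dd t
=\iint fg_\eps\dd x\dd t-\int\xi\iint V_\eps\,\partial_t\Phi\dd x\dd y\dd t .
\end{equation}

On $B'\times\supp\xi$, the functions $u_\eps$ are bounded in $L^\infty$ and in
$L^p_tW^{s,p}_x$, and they converge to $u$ in $L^p$. Moreover, $\varphi_\eps$
vanishes outside a fixed compact subset of $B'$, and
\[
|\varphi_\eps(x,t)-\varphi_\eps(x',t)|
\le C\bigl(|u_\eps(x,t)-u_\eps(x',t)|+|x-x'|\bigr)\qquad\text{for }x,x'\in B'.
\]
Therefore the functions $g_\eps$ are supported in $B'\times J$, are bounded in
$L^\infty$ and in $L^p(J;W^{s,p}(\R^n))$, and converge to $\xi\varphi$ in $L^p$.
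So they converge weakly-$*$ in $L^\infty$ and weakly in $L^p(J;W^{s,p}(\R^n))$.

The functional $g\mapsto\int_J\E(u,g)\dd t$ is bounded on the functions in
$L^p(J;W^{s,p}(\R^n))$ that vanish outside $B'\times J$. For short jumps this is
H\"older's inequality, and for the remaining jumps it follows from
\eqref{eq:sym} and \eqref{eq:standing}. Since also $f\in L^1(B\times J)$, we can
let $\eps\to0$ in \eqref{eq:moll}. This proves the asserted identity in the sense
of distributions in $t$. All its terms other than $F'$ belong to $L^1(J)$, and
$F$ is continuous because $u\in C(J;L^2(B'))$. Hence $F$ is absolutely continuous
on $J$.
\end{proof}

\end{document}
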